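\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\St}{\mathcal{S}_\theta}
\newcommand{\At}{\mathfrak{A}_\theta}
\newcommand{\Et}{\mathcal{E}_\theta}
\newcommand{\tn}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
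\newtheorem{remark}[theorem]{Remark}

\title{\bfseries Stationary Fluctuations of the Boundary-Driven\\ Zero-Range Process: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c{c}alves, Neumann and Ricciuti proved that the density fluctuations of the symmetric zero-range process with reservoirs of strength $N^{-\theta}$, started from its non-equilibrium steady state, converge for every $\theta\in\R$ to a generalised Ornstein-Uhlenbeck process. We give a short, self-contained proof of their theorem. The Boltzmann-Gibbs principle is deduced from a one-site difference equation and a forward-backward martingale identity, with no block decomposition, equivalence of ensembles or spectral gap. The same identity controls the boundary terms. The jump rate need not be bounded from above or below: a second moment is enough.
\end{abstract}

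\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The density of a diffusive particle system in a steady state is expected to fluctuate, on large scales, according to a linear stochastic equation. The microscopic evolution of the density is usually not linear, so a proof has to replace a nonlinear function of the configuration by a multiple of the density. This replacement is the \textit{Boltzmann-Gibbs principle} of Brox and Rost~\cite{br84}.

For the \textit{zero-range process}, in which a site holding $k$ particles sends one to each neighbour at rate $g(k)$, the function to be replaced is $g$. The classical proof~\cite[Chapter~11]{kl99} localises the dynamics to boxes, projects on the number of particles in each box, and ends with the equivalence of ensembles. Another proof uses a spectral gap; see~\cite{set26}. The resolvent method of~\cite{lltz24} avoids the principle, but needs a uniform Lipschitz bound on the resolvents. That bound is obtained there by coupling, for a reversible zero-range process with further conditions on the rates.

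When the system is placed between two reservoirs, its \textit{non-equilibrium steady state} remains a product measure~\cite{lms05}, which in general is neither reversible nor homogeneous. Gon\c{c}alves, Neumann and Ricciuti~\cite{gnr26} extended the classical method to this setting, for $g$ bounded away from zero and infinity on the positive integers. They showed that the fluctuation field converges to an Ornstein-Uhlenbeck process with Dirichlet, Robin or Neumann boundary conditions, according to whether $\theta<1$, $\theta=1$ or $\theta>1$. Besides the classical steps, their argument involves corrected local generators, weighted translations and a comparison with homogeneous measures. We know of no other proof of their theorem.

In this article we prove that theorem, \cite[Theorem~2.19]{gnr26}, for all $\theta\in\R$ and including the uniqueness of the limit, without any of these steps. The proof also removes the boundedness assumption on $g$, a problem raised in~\cite{gnr26}. We take the formulation of the limit from that paper, but use none of its results.

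\medskip
\textbf{Structure of the Proof.}
Let $U_x$ be the adjoint, in $L^2$ of the steady state, of the operation of adding a particle at $x$, and let $\bar g_x$ be the centred jump rate at $x$. There are three observations.

First, a jump from $z$ to $z+1$ becomes a jump from $z+1$ to $z$ when time is reversed. Compensating a weighted count of these jumps in both directions of time writes the time integral of $(U_{z+1}-U_z)h$, for any bounded $h$, as a difference of two martingales.

Second, up to an arbitrarily small error, the function to be discarded in the Boltzmann-Gibbs principle has the form $(U_x-1)W_x$, where $W_x$ is a bounded and \textit{centred} function of the occupation of $x$. One finds $W_x$ by solving a first-order difference equation on $\mathbb{N}$.

Third, for every other site $y$, with fugacity $\bar\varphi_N(y)$,
\begin{equation}\label{eq:key}
(U_x-1)W_x=(U_x-U_y)W_x+\frac{W_x\,\bar g_y}{\bar\varphi_N(y)}.
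\end{equation}
We sum over $x$ and average over all $y\neq x$. The first term is controlled by the first observation, and the second by independence. This proves the Boltzmann-Gibbs principle. The first observation with $h=1$ gives every boundary estimate we need. Finally, uniqueness of the limit follows by testing against eigenfunctions, which turns the martingale problem into scalar linear equations.

Each ingredient has a history. The first observation is an explicit form of the Kipnis-Varadhan inequality~\cite{kv86}, \cite[Lemma~2.4]{klo12}, proved by the forward-backward method of Lyons and Zheng~\cite{lz88}. The difference equation is the Stein equation of the one-site marginal~\cite{che75,lrs17}. The idea of averaging one factor in a product of centred variables, in order to avoid a spectral gap, comes from Gon\c{c}alves, Jara and Simon~\cite{gjs17}, who treat polynomial functions; see also~\cite{jm18}, and the one-block estimate proved by integration by parts in~\cite{jmf20}. What we add is that the Stein equation, through~\eqref{eq:key}, makes this idea applicable to a general function of a single site, which has no factors to begin with. The passage to the limit follows the usual martingale scheme~\cite{kl99,gnr26}, and the boundary layer in Lemma~\ref{lemma:extension} is a variant of the one in~\cite{bgjs22,gnr26}.

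\medskip
\textbf{Future Work.}
The argument relies on stationarity and on the product form of the steady state. It would be interesting to know whether~\eqref{eq:key} also leads to a second-order Boltzmann-Gibbs principle for general rates, and whether it can be combined with the entropy estimates of~\cite{jm18} for non-stationary initial laws.

\medskip
\textbf{Outline.}
Section~\ref{sec:framework} sets up the model and the martingale problems, and states the result, Theorem~\ref{thm:main}. Section~\ref{sec:proof} contains its proof, whose core is Section~\ref{subsec:bg}. Uniqueness is shown in Appendix~\ref{sec:uniqueness}.

\section{Framework and Results}\label{sec:framework}

\subsection{The Model}

Fix $T>0$, $\theta\in\R$ and $\alpha,\beta,\lambda,\delta>0$. Let $g:\mathbb{N}\to[0,\infty)$ satisfy $g(0)=0$ and $g(k)>0$ for $k\ge1$. For $N\ge3$, set $I_N:=\{1,\ldots,N-1\}$ and $\Omega_N:=\mathbb{N}^{I_N}$. For $x\in I_N$, let $e_x$ be the configuration consisting of one particle at $x$, and put $e_0=e_N:=0$. The process $\{\eta_t,t\ge0\}$ is the Markov chain on $\Omega_N$ with generator $N^2\mathcal{L}^N$, where
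\begin{align*}
\mathcal{L}^Nf(\eta):={}&\sum_{x,y\in I_N,\ |x-y|=1}g(\eta(x))\,[f(\eta-e_x+e_y)-f(\eta)]\\
&+\frac{\alpha}{N^\theta}[f(\eta+e_1)-f(\eta)]+\frac{\lambda g(\eta(1))}{N^\theta}[f(\eta-e_1)-f(\eta)]\\
&+\frac{\beta}{N^\theta}[f(\eta+e_{N-1})-f(\eta)]+\frac{\delta g(\eta(N-1))}{N^\theta}[f(\eta-e_{N-1})-f(\eta)].
\end{align*}
We write $q(\eta,\xi)$ for its jump rates, including the factor $N^2$, with $q(\eta,\eta):=0$. The chain is irreducible. It does not explode, because particles enter at constant rate and there are finitely many configurations with a given number of particles.

\subsection{The Invariant Measure}

Let $g(k)!:=g(1)\cdots g(k)$, with $g(0)!:=1$, and let $\varphi^*$ be the radius of convergence of $Z(\varphi):=\sum_{k\ge0}\varphi^k/g(k)!$. For $0<\varphi<\varphi^*$, the probability measure $\mu_\varphi(k):=\varphi^k/(Z(\varphi)g(k)!)$ satisfies
\begin{equation}\label{eq:shift}
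g(k)\mu_\varphi(k)=\varphi\,\mu_\varphi(k-1),\qquad k\ge0,
\end{equation}
where $\mu_\varphi(-1):=0$. Denote its expectation by $E_\varphi$, its mean by $R(\varphi)$ and its variance by $\sigma^2(\varphi)$. Differentiation gives $R'(\varphi)=\sigma^2(\varphi)/\varphi>0$, so $R$ has a smooth inverse $\Phi$ on its range, and $\Phi'(R(\varphi))=\varphi/\sigma^2(\varphi)$. By~\eqref{eq:shift}, the mean of $g(k)$ and its covariance with $k$ are both equal to $\varphi$. Hence the function
\[
V_\varphi(k):=g(k)-\varphi-\Phi'(R(\varphi))\,[k-R(\varphi)]
\]
satisfies
\begin{equation}\label{eq:orth}
E_\varphi[V_\varphi(k)]=E_\varphi[kV_\varphi(k)]=0.
\end{equation}

Define
\[
\bar\varphi_N(x):=\frac{(\beta\lambda-\alpha\delta)(x-1)+\alpha\delta(N-2)+(\alpha+\beta)N^\theta}{\lambda\delta(N-2)+(\lambda+\delta)N^\theta},\qquad x\in I_N.
\]
When $\max\bar\varphi_N<\varphi^*$, the invariant probability measure of the chain is the product $\bar\nu_N:=\bigotimes_{x\in I_N}\mu_{\bar\varphi_N(x)}$; see~\cite{lms05}. We have $\max_x|\bar\varphi_N(x)-\bar\varphi_\theta(x/N)|\to0$, where $\bar\varphi_\theta$ is the positive affine function on $[0,1]$ given by
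\[
\bar\varphi_\theta(u):=\begin{cases}
\frac{\alpha}{\lambda}(1-u)+\frac{\beta}{\delta}u&\text{if }\theta<1,\\[.3em]
\frac{(\beta\lambda-\alpha\delta)u+\alpha\delta+\alpha+\beta}{\lambda\delta+\lambda+\delta}&\text{if }\theta=1,\\[.3em]
\frac{\alpha+\beta}{\lambda+\delta}&\text{if }\theta>1.
\end{cases}
\]
Our only assumption is the following:
\begin{equation}\label{eq:assumption}
\text{there exists }\varphi_+\text{ such that }\max\bar\varphi_\theta<\varphi_+<\varphi^*\text{ and }E_{\varphi_+}[g^2]<\infty.
\end{equation}

\begin{remark}\label{remark:assumption}
In~\cite{gnr26} the fugacities stay uniformly below $\varphi^*$ and $g$ is bounded, so~\eqref{eq:assumption} holds. More generally, $\mu_{\varphi_+}$ has exponential tails, so the moment condition is automatic when $g$ grows at most polynomially.
\end{remark}

Fix $0<\varphi_-<\min\bar\varphi_\theta$, set $\Lambda:=[\varphi_-,\varphi_+]$, and take $N$ so large that $\bar\varphi_N$ has values in $\Lambda$. Since $Z\ge1$,
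\begin{equation}\label{eq:domination}
\mu_\varphi(k)\le Z(\varphi_+)\,\mu_{\varphi_+}(k),\qquad\varphi\in\Lambda,\ k\ge0.
\end{equation}
Thus all moments of $\eta(x)$, and the second moment of $g(\eta(x))$, are bounded under $\bar\nu_N$ uniformly in $N$ and $x$. The limiting density, compressibility and diffusivity are the smooth positive functions
\[
\bar\rho_\theta:=R(\bar\varphi_\theta),\qquad\chi_\theta:=\sigma^2(\bar\varphi_\theta),\qquad A_\theta:=\Phi'(\bar\rho_\theta).
\]

\subsection{The Space of Test Functions}

Let $\At f:=A_\theta f''$, and consider the boundary conditions
\begin{equation}\label{eq:bc}
\begin{cases}
f(0)=f(1)=0&\text{if }\theta<1,\\
f'(0)=\lambda f(0),\quad f'(1)=-\delta f(1)&\text{if }\theta=1,\\
f'(0)=f'(1)=0&\text{if }\theta>1.
\end{cases}
\end{equation}

\begin{definition}
For $\theta\ge0$, let $\St$ consist of the $H\in C^\infty([0,1])$ such that $\At^kH$ satisfies~\eqref{eq:bc} for every $k\ge0$. For $\theta<0$, let $\St$ consist of the $H\in C^\infty([0,1])$ which vanish at $0$ and $1$ together with all their derivatives.
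\end{definition}

The space $\St$ is stable under $\At$. As a closed subspace of $C^\infty([0,1])$, it is a separable nuclear Fr\'echet space; we denote its strong dual by $\St'$. The noise in the limit is described by the quadratic form
\begin{align*}
\Et(H):={}&2\int_0^1\bar\varphi_\theta(u)H'(u)^2\de u\\
&+\one_{\{\theta=1\}}\big\{(\alpha+\lambda\bar\varphi_\theta(0))H(0)^2+(\beta+\delta\bar\varphi_\theta(1))H(1)^2\big\}.
\end{align*}
For $H\in\St$, by~\eqref{eq:bc}, this is the quantity written $\|\nabla H\|^2_{L^{2,\theta}}$ in~\cite{gnr26}.

\subsection{The Martingale Problems}

Let $\iota^0_\eps:=\eps^{-1}\one_{(0,\eps]}$ and $\iota^1_\eps:=\eps^{-1}\one_{[1-\eps,1)}$. The next definition gathers the problems of~\cite[Propositions~2.15 and~2.16]{gnr26}.

\begin{definition}\label{def:mp}
A process $\Y$ with paths in $\mathcal{C}([0,T],\St')$ \textit{solves the martingale problem} if:
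\begin{enumerate}[i)]
\item for every $H\in\St$, both
\begin{equation}\label{eq:M}
\M_t(H):=\Y_t(H)-\Y_0(H)-\int_0^t\Y_s(\At H)\de s
\end{equation}
and $\M_t(H)^2-t\Et(H)$ are martingales in the natural filtration of $\Y$;
\item $\Y_0$ is a centred Gaussian field with $\E[\Y_0(H)\Y_0(G)]=\int_0^1\chi_\theta HG\de u$.
\end{enumerate}
When $\theta<0$, we require in addition that:
\begin{enumerate}[i),start=3]
\item there is a constant $C$ with $\E[\Y_t(H)^2]\le C\|H\|_{L^2}^2$ for all $t\in[0,T]$ and $H\in\St$;
\item $\lim_{\eps\to0}p(A_\theta\iota^j_\eps)=0$ for $j=0,1$, where
\[
p(G):=\E\bigg[\sup_{t\le T}\Big(\int_0^t\Y_s(G)\de s\Big)^2\bigg]^{1/2}.
\]
\end{enumerate}
\end{definition}

In iv), the field is extended to $G\in L^2([0,1])$ by continuity. Precisely, take $G_n\in\St$ with $\|G_n-G\|_{L^2}\le2^{-n}$ and set $\Y_t(G):=\lim_n\Y_t(G_n)$, or $0$ if there is no limit. This process is jointly measurable. By iii), for each $t$ the limit exists almost surely and in $L^2(\mathbb{P})$, and up to null sets it is linear in $G$ and independent of the sequence. The bound in iii) persists, and so the seminorm $p$ satisfies
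\begin{equation}\label{eq:p}
p(G)\le T\sqrt C\,\|G\|_{L^2}.
\end{equation}

\begin{proposition}\label{prop:uniqueness}
For each $\theta\in\R$, any two solutions of the martingale problem have the same law. For $\theta<0$, this is the law of the restriction to $\St$ of a solution for $\theta=0$.
\end{proposition}

The proof is given in Appendix~\ref{sec:uniqueness}.

\subsection{Convergence of Stationary Fluctuations}

Put $\bar\eta(x):=\eta(x)-R(\bar\varphi_N(x))$ and $\bar g_x:=g(\eta(x))-\bar\varphi_N(x)$. For $G:[0,1]\to\R$, define two functions on $\Omega_N$ by
\[
\Y^N(G):=\frac1{\sqrt N}\sum_{x\in I_N}G\Big(\frac xN\Big)\bar\eta(x),\qquad
\X^N(G):=\frac1{\sqrt N}\sum_{x\in I_N}G\Big(\frac xN\Big)\bar g_x.
\]
The \textit{density fluctuation field} $\Y^N_t(G)$ is the first of these evaluated at $\eta_t$.

\begin{theorem}\label{thm:main}
Let $\theta\in\R$, assume~\eqref{eq:assumption}, and let $\eta_0$ have law $\bar\nu_N$. Then $\{\Y^N_t,t\in[0,T]\}$ converges in law in $\mathcal{D}([0,T],\St')$ to the unique solution of the martingale problem of Definition~\ref{def:mp}. This solution is stationary.
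\end{theorem}

By Remark~\ref{remark:assumption}, this contains~\cite[Theorem~2.19]{gnr26}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on the chain starts from $\bar\nu_N$. The symbol $\lesssim$ hides constants which do not depend on $N$ or on lattice sites. For $F:\Omega_N\to\R$, let $\|F\|$ be the norm in $L^2(\bar\nu_N)$, and introduce the seminorm
\[
\tn{F}:=\E\bigg[\sup_{t\le T}\Big(\int_0^tF(\eta_s)\de s\Big)^2\bigg]^{1/2}.
\]
Stationarity and independence give, respectively,
\begin{equation}\label{eq:static}
\tn{F}\le T\|F\|\qquad\text{and}\qquad\|\Y^N(G)\|^2\lesssim\frac1N\sum_{x\in I_N}G\Big(\frac xN\Big)^2.
\end{equation}

\subsection{Dynkin's Martingales}\label{subsec:dynkin}

We use the compensation formula for Markov chains. The total jump rate is integrable under $\bar\nu_N$, so for every bounded $J:\Omega_N^2\to\R$ vanishing on the diagonal,
\begin{equation}\label{eq:compensation}
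\sum_{s\le t}J(\eta_{s-},\eta_s)-\int_0^t\sum_\xi q(\eta_s,\xi)J(\eta_s,\xi)\de s
\end{equation}
is a square-integrable martingale, with predictable quadratic variation $\int_0^t\sum_\xi q(\eta_s,\xi)J(\eta_s,\xi)^2\de s$. In particular, for $H\in\St$,
\[
\M^N_t(H):=\Y^N_t(H)-\Y^N_0(H)-\int_0^tN^2\mathcal{L}^N\Y^N_s(H)\de s
\]
is a square-integrable martingale.

The function $N^2\mathcal{L}^N\Y^N(H)$ is affine in the variables $g(\eta(x))$, and it is centred by stationarity. It is therefore a linear combination of the $\bar g_x$, whose coefficients are $N^{3/2}$ times
\[
\begin{cases}
H(\frac2N)-H(\frac1N)-\lambda N^{-\theta}H(\frac1N)&\text{if }x=1,\\[.2em]
H(\frac{x+1}N)-2H(\frac xN)+H(\frac{x-1}N)&\text{if }2\le x\le N-2,\\[.2em]
H(\frac{N-2}N)-H(\frac{N-1}N)-\delta N^{-\theta}H(\frac{N-1}N)&\text{if }x=N-1.
\end{cases}
\]
Taylor's formula and independence yield
\[
N^2\mathcal{L}^N\Y^N(H)=\X^N(H'')+\sqrt N\,\big(b_N^0\,\bar g_1+b_N^1\,\bar g_{N-1}\big)+r_N,
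\]
where $\|r_N\|^2\lesssim1/N$ and
\[
b^0_N:=H'(0)-\lambda N^{1-\theta}H\big(\tfrac1N\big),\qquad b^1_N:=-H'(1)-\delta N^{1-\theta}H\big(\tfrac{N-1}N\big).
\]
Consequently,
\begin{equation}\label{eq:decomposition}
\Y^N_t(H)=\Y^N_0(H)+\int_0^t\Y^N_s(\At H)\de s+\M^N_t(H)+\int_0^t\mathscr{R}^N(\eta_s)\de s,
\end{equation}
with
\[
\mathscr{R}^N:=\big[\X^N(H'')-\Y^N(A_\theta H'')\big]+\sqrt N\,\big(b_N^0\,\bar g_1+b_N^1\,\bar g_{N-1}\big)+r_N.
\]
The next two subsections show that the last term in~\eqref{eq:decomposition} is negligible.

\subsection{The Boltzmann-Gibbs Principle}\label{subsec:bg}

\begin{theorem}[Boltzmann-Gibbs Principle]\label{thm:bg}
For every bounded $G:[0,1]\to\R$,
\[
\lim_{N\to\infty}\tn{\X^N(G)-\Y^N(A_\theta G)}=0.
\]
\end{theorem}

The proof rests on two lemmas, one about the dynamics and one about a single site.

\subsubsection{Forward and Backward Martingales}

For $0\le x\le N$ and $h:\Omega_N\to\R$, let
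\[
U_xh(\eta):=\frac{\bar\nu_N(\eta-e_x)}{\bar\nu_N(\eta)}\,h(\eta-e_x),
\]
read as $0$ when $\eta-e_x\notin\Omega_N$. Then $U_0$ and $U_N$ are the identity, while~\eqref{eq:shift} gives
\begin{equation}\label{eq:U}
U_xh(\eta)=\frac{g(\eta(x))}{\bar\varphi_N(x)}\,h(\eta-e_x),\qquad x\in I_N.
\end{equation}
Set $c_0:=\alpha N^{2-\theta}$, $c_{N-1}:=\delta N^{2-\theta}\bar\varphi_N(N-1)$, and $c_z:=N^2\bar\varphi_N(z)$ for $1\le z\le N-2$. These are the mean rates of jumps to the right: by~\eqref{eq:shift}, for $\zeta\in\Omega_N$ and $0\le z\le N-1$,
\begin{equation}\label{eq:flux}
\bar\nu_N(\zeta+e_z)\,q(\zeta+e_z,\zeta+e_{z+1})=c_z\,\bar\nu_N(\zeta).
\end{equation}

\begin{lemma}\label{lemma:fb}
For all bounded functions $h_0,\ldots,h_{N-1}$ on $\Omega_N$,
\[
\tn{\sum_{z=0}^{N-1}(U_{z+1}-U_z)h_z}^2\le25\,T\sum_{z=0}^{N-1}\frac{\|h_z\|^2}{c_z}.
\]
\end{lemma}

\begin{proof}
Define $J(\zeta+e_z,\zeta+e_{z+1}):=h_z(\zeta)/c_z$, and $J:=0$ on all other pairs. There is no ambiguity, since the vectors $e_{z+1}-e_z$ are distinct. Let $M$ be the martingale~\eqref{eq:compensation}.

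The right-continuous version of $\{\eta_{T-t},t\in[0,T]\}$ is a stationary, non-explosive chain with rates $q^*(\eta,\xi)=\bar\nu_N(\xi)q(\xi,\eta)/\bar\nu_N(\eta)$ and the same total jump rate~\cite[Theorem~3.7.1]{nor97}. Let $M^*$ be the martingale~\eqref{eq:compensation} for this chain and the function $J^*(\eta,\xi):=J(\xi,\eta)$. By~\eqref{eq:flux},
\[
\sum_\xi q(\eta,\xi)J(\eta,\xi)=\sum_zU_zh_z(\eta),\qquad
\sum_\xi q^*(\eta,\xi)J^*(\eta,\xi)=\sum_zU_{z+1}h_z(\eta),
\]
and
\[
\E[M_T^2]=\E[(M^*_T)^2]=T\sum_{\eta,\xi}\bar\nu_N(\eta)q(\eta,\xi)J(\eta,\xi)^2=T\sum_z\frac{\|h_z\|^2}{c_z}=:\Sigma^2.
\]
If $t$ is not a jump time, then $M_t$ and $M^*_T-M^*_{T-t}$ contain the same sum over jumps. Therefore
\[
\int_0^t\sum_z(U_{z+1}-U_z)h_z(\eta_s)\de s=M_t-M^*_T+M^*_{T-t}.
\]
The left-hand side is continuous in $t$. By Doob's inequality, the supremum of its absolute value has $L^2$ norm at most $2\Sigma+\Sigma+2\Sigma$.
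\end{proof}

\subsubsection{The One-Site Equation}

For $w:\mathbb{N}\to\R$, let $U^\varphi w(k):=g(k)w(k-1)/\varphi$, with $U^\varphi w(0):=0$. This is the one-site version of~\eqref{eq:U}. By~\eqref{eq:shift}, $(U^\varphi-1)w$ is centred under $\mu_\varphi$ whenever $w$ is bounded.

\begin{lemma}\label{lemma:stein}
For every $\eps>0$ there are functions $w_\varphi:\mathbb{N}\to\R$, $\varphi\in\Lambda$, such that $\sup_{\varphi,k}|w_\varphi(k)|<\infty$ and, for all $\varphi\in\Lambda$,
\[
E_\varphi[w_\varphi]=0,\qquad\big\|V_\varphi-(U^\varphi-1)w_\varphi\big\|_{L^2(\mu_\varphi)}\le\eps.
\]
\end{lemma}

\begin{proof}
We truncate $V_\varphi$, and adjust its values at $0$ and $1$ so as to preserve~\eqref{eq:orth}. For $K\ge1$, let $\tau:=V_\varphi\one_{(K,\infty)}$ and
\[
v:=V_\varphi-\tau+\frac{E_\varphi[(1-k)\tau(k)]}{\mu_\varphi(0)}\one_{\{0\}}+\frac{E_\varphi[k\tau(k)]}{\mu_\varphi(1)}\one_{\{1\}}.
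\]
Then $v$ vanishes above $K$, and $E_\varphi[v(k)]=E_\varphi[kv(k)]=0$. Since $\mu_\varphi(0)$ and $\mu_\varphi(1)$ are bounded below on $\Lambda$, the Cauchy-Schwarz inequality gives $\|V_\varphi-v\|_{L^2(\mu_\varphi)}\lesssim\|\tau\|_{L^2(\mu_\varphi)}$, uniformly in $K$ and $\varphi\in\Lambda$. As $|V_\varphi(k)|\lesssim g(k)+k+1$, it follows from~\eqref{eq:assumption} and~\eqref{eq:domination} that the right-hand side tends to $0$ as $K\to\infty$, uniformly on $\Lambda$. Fix $K$ such that $\|V_\varphi-v\|_{L^2(\mu_\varphi)}\le\eps$ for all $\varphi\in\Lambda$, and set
\[
w_\varphi(k):=\frac1{\mu_\varphi(k)}\sum_{i>k}v(i)\mu_\varphi(i).
\]
This function vanishes for $k\ge K$. It is bounded by $\|v\|_{L^2(\mu_\varphi)}/\min_{k<K}\mu_\varphi(k)$, hence uniformly on $\Lambda$. We have
\[
U^\varphi w_\varphi(k)=\frac1{\mu_\varphi(k)}\sum_{i\ge k}v(i)\mu_\varphi(i),
\]
by~\eqref{eq:shift} if $k\ge1$, and because $E_\varphi[v]=0$ if $k=0$. Thus $(U^\varphi-1)w_\varphi=v$. Finally, exchanging the order of summation gives $E_\varphi[w_\varphi]=\sum_iiv(i)\mu_\varphi(i)=0$.
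\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:bg}}

Fix $\eps>0$, take $w_\varphi$ from Lemma~\ref{lemma:stein}, and put
\[
W_x(\eta):=G\Big(\frac xN\Big)\,w_{\bar\varphi_N(x)}(\eta(x)),\qquad F:=\sum_{x\in I_N}(U_x-1)W_x.
\]
The $W_x$ are independent, centred and uniformly bounded. Writing $\varphi$ for $\bar\varphi_N(x)$ inside the sum, the difference $\X^N(G)-\Y^N(A_\theta G)-F/\sqrt N$ equals
\[
\frac1{\sqrt N}\sum_{x\in I_N}G\Big(\frac xN\Big)\Big\{\big[V_\varphi-(U^\varphi-1)w_\varphi\big](\eta(x))+\big[\Phi'(R(\varphi))-A_\theta(\tfrac xN)\big]\bar\eta(x)\Big\}.
\]
The summands are independent and centred, and the coefficient of $\bar\eta(x)$ tends to zero uniformly in $x$. By~\eqref{eq:static},
\[
\limsup_{N\to\infty}\tn{\X^N(G)-\Y^N(A_\theta G)-F/\sqrt N}\le T\eps\sup|G|.
\]
It is therefore enough to show that $\tn{F}\lesssim1$, with a constant that may depend on $\eps$.

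For $y\in I_N\setminus\{x\}$, the function $W_x$ does not depend on $\eta(y)$, so~\eqref{eq:U} gives $(U_y-1)W_x=W_x\bar g_y/\bar\varphi_N(y)$. This is~\eqref{eq:key}. Averaging over $y$, we obtain
\[
F=\frac1{N-2}\sum_{x\ne y}(U_x-U_y)W_x+\frac1{N-2}\sum_{x\ne y}\frac{W_x\,\bar g_y}{\bar\varphi_N(y)}=:F_1+F_2,
\]
where the sums run over ordered pairs of sites in $I_N$.

The terms of $F_2$ indexed by $(x,y)$ and $(x',y')$ are orthogonal unless $\{x,y\}=\{x',y'\}$, since otherwise their product has a centred factor independent of the other three. There are fewer than $N^2$ terms, each of bounded norm. Hence $\tn{F_2}\le T\|F_2\|\lesssim1$.

For $F_1$, we telescope $U_x-U_y=\sum_{z=1}^{N-2}(\one_{\{z<x\}}-\one_{\{z<y\}})(U_{z+1}-U_z)$ to get
\[
F_1=\sum_{z=1}^{N-2}(U_{z+1}-U_z)h_z,\qquad
h_z:=\sum_{x\in I_N}W_x\sum_{y\in I_N\setminus\{x\}}\frac{\one_{\{z<x\}}-\one_{\{z<y\}}}{N-2}.
\]
The coefficient of each $W_x$ in $h_z$ lies in $[-1,1]$, so $\|h_z\|^2\lesssim N$. Since $c_z\ge\varphi_-N^2$ for these $z$, Lemma~\ref{lemma:fb} gives $\tn{F_1}^2\lesssim N\cdot N/N^2=1$. \qed

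\subsection{Replacement Lemma at the Boundary}

\begin{lemma}[Boundary Replacement Lemma]\label{lemma:boundary}
For all $x\in I_N$,
\[
\tn{\bar g_x}^2\lesssim\frac{N^\theta+\min\{x,N-x\}}{N^2}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:U}, $\bar g_x/\bar\varphi_N(x)=(U_x-U_0)1=(U_x-U_N)1$. Apply Lemma~\ref{lemma:fb} once with the constants $h_z=\one_{\{z<x\}}$ and once with $h_z=-\one_{\{z\ge x\}}$.
\end{proof}

\begin{proposition}\label{prop:remainder}
For every $H\in\St$, the remainder in~\eqref{eq:decomposition} satisfies $\tn{\mathscr{R}^N}\to0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:bg}, Lemma~\ref{lemma:boundary} and~\eqref{eq:static}, it suffices to check that $(b^j_N)^2(N^{\theta-1}+N^{-1})\to0$ for $j=0,1$. This holds in each regime:
\begin{enumerate}[i)]
\item $\theta<1$: the numbers $H(\frac1N)$ and $H(\frac{N-1}N)$ are $O(N^{-1})$, and they are $O(N^{-m})$ for every $m$ if $\theta<0$. In both cases they are $O(N^{\theta-1})$, so $b^j_N=O(1)$;
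\item $\theta=1$: the Robin conditions give $b^j_N=O(N^{-1})$;
\item $\theta>1$: the Neumann conditions give $b^j_N=O(N^{1-\theta})$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Tightness}

We recall two standard results. The first is in~\cite[Theorem~4.1 and Section~5]{mit83}, and the second is a special case of~\cite[Theorem~7.1.4]{ek86}.

\begin{proposition}[Mitoma's Criterion]\label{prop:mitoma}
Let $\mathcal{S}$ be a nuclear Fr\'echet space, and let $X^N$ be processes with paths in $\mathcal{D}([0,T],\mathcal{S}')$. If $\{X^N(H)\}_N$ is tight in $\mathcal{D}([0,T],\R)$ for each $H\in\mathcal{S}$, then $\{X^N\}_N$ is tight, and each subsequence has a further subsequence which converges in law. A limit law is determined by its finite-dimensional distributions.
\end{proposition}

\begin{proposition}[Martingale Central Limit Theorem]\label{prop:clt}
Let $M^N$ be square-integrable c\`adl\`ag martingales starting at $0$, whose jumps are bounded by deterministic constants tending to $0$. Suppose that $\langle M^N\rangle$ is continuous and that, for a constant $a\ge0$ and every $t$, $\langle M^N\rangle_t\to at$ in probability. Then $M^N$ converges in law in $\mathcal{D}([0,T],\R)$ to $\sqrt a$ times a standard Brownian motion.
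\end{proposition}

\begin{lemma}\label{lemma:limits}
Let $H\in\St$. As $N\to\infty$:
\begin{enumerate}[i)]
\item $\Y^N_0(H)$ converges in law to a centred Gaussian variable of variance $\int_0^1\chi_\theta H^2\de u$;
\item $\langle\M^N(H)\rangle_t\to t\Et(H)$ in $L^2$ for each $t$, and $\M^N(H)$ converges in law to $\sqrt{\Et(H)}$ times a standard Brownian motion.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $\Y^N_0(H)$ is a sum of independent centred terms. Their fourth moments add up to $O(1/N)$, and their variances add up to $\int_0^1\chi_\theta H^2\de u+o(1)$. Lyapunov's theorem gives i).

For ii), we have $\langle\M^N(H)\rangle_t=\int_0^t\Gamma_N(\eta_s)\de s$, where
\begin{align*}
\Gamma_N(\eta):={}&N\sum_{x=1}^{N-2}\big[g(\eta(x))+g(\eta(x+1))\big]\big[H(\tfrac{x+1}N)-H(\tfrac xN)\big]^2\\
&+N^{1-\theta}H(\tfrac1N)^2\big[\alpha+\lambda g(\eta(1))\big]+N^{1-\theta}H(\tfrac{N-1}N)^2\big[\beta+\delta g(\eta(N-1))\big].
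\end{align*}
The first line has variance $O(1/N)$, and its mean tends to $2\int_0^1\bar\varphi_\theta(H')^2\de u$. If $\theta\ne1$, the prefactors in the second line tend to $0$; for $\theta<1$, use item i) in the proof of Proposition~\ref{prop:remainder}. If $\theta=1$, they tend to $H(0)^2$ and $H(1)^2$, while $\tn{\bar g_1}$ and $\tn{\bar g_{N-1}}$ tend to $0$ by Lemma~\ref{lemma:boundary}. In all cases, $\tn{\Gamma_N-\Et(H)}\to0$. The jumps of $\M^N(H)$ are at most $2\sup|H|/\sqrt N$, so Proposition~\ref{prop:clt} applies.
\end{proof}

\begin{proposition}\label{prop:tightness}
Every subsequence of $\{\Y^N\}_N$ has a further subsequence which converges in law in $\mathcal{D}([0,T],\St')$, and every limit has continuous paths.
\end{proposition}

\begin{proof}
Fix $H\in\St$. Each of the four terms on the right of~\eqref{eq:decomposition} is tight with continuous limit points. For the first and third, this is Lemma~\ref{lemma:limits}, and for the fourth it is Proposition~\ref{prop:remainder}. For the second it follows from Kolmogorov's criterion, because stationarity and~\eqref{eq:static} give $\E[(\int_s^t\Y^N_r(\At H)\de r)^2]\lesssim(t-s)^2$. Hence their sum $\Y^N(H)$ is tight with continuous limit points, and Proposition~\ref{prop:mitoma} applies. If $\Y$ is a limit, then almost surely all the functionals $\Y_t-\Y_{t-}$ vanish on a countable dense subset of $\St$, and so are zero.
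\end{proof}

\subsection{Characterisation of the Limit Point}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:uniqueness} and~\ref{prop:tightness}, it remains to show that the limit $\Y$ of a convergent subsequence is stationary and satisfies Definition~\ref{def:mp}. We work along that subsequence. Since $\Y$ is continuous, finite-dimensional distributions and time integrals converge jointly. In particular, $\Y$ is stationary. Lemma~\ref{lemma:limits} and linearity in $H$ give condition ii), and condition iii) follows by stationarity.

\medskip
\textbf{Condition i).} By~\eqref{eq:decomposition} and Proposition~\ref{prop:remainder}, $\M^N(H)$ converges in law, jointly with the field, to the process $\M(H)$ in~\eqref{eq:M}. By Lemma~\ref{lemma:limits},
\[
\E[\M^N_t(H)^2]\to t\Et(H)=\E[\M_t(H)^2],
\]
so for each $t$ the variables $\M^N_t(H)^2$ are uniformly integrable. Let $s\le t$, and let $\Psi^N$ be a fixed bounded continuous function of finitely many variables $\Y^N_{s_i}(H_i)$ with $s_i\le s$. We can then pass to the limit in $\E[\Psi^N(L^N_t-L^N_s)]=0$, both for $L^N=\M^N(H)$ and for $L^N=\M^N(H)^2-\langle\M^N(H)\rangle$. This gives the two martingale properties.

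\medskip
\textbf{Condition iv).} Let $\theta<0$. For $G\in\St$, convergence in law and Fatou's lemma give
\begin{equation}\label{eq:fatou}
p(G)\le\limsup_{N\to\infty}\tn{\Y^N(G)}.
\end{equation}
On piecewise continuous functions, both sides are seminorms bounded by a multiple of $\|G\|_{L^2}$, by~\eqref{eq:p} and~\eqref{eq:static}. As $\St$ is dense in $L^2([0,1])$, the inequality extends to $G=A_\theta\iota^j_\eps$. The sum $\X^N(\iota^j_\eps)$ involves at most $\eps N$ sites, all with $\min\{x,N-x\}\le\eps N$. Hence Theorem~\ref{thm:bg} and Lemma~\ref{lemma:boundary} give, with a constant independent of $\eps$,
\[
p(A_\theta\iota^j_\eps)\le\limsup_{N\to\infty}\tn{\X^N(\iota^j_\eps)}
\lesssim\limsup_{N\to\infty}\frac{\eps N}{\eps\sqrt N}\cdot\frac{\sqrt{N^\theta+\eps N}}{N}=\sqrt\eps.\qedhere
\]
\end{proof}

\appendix
\section{Uniqueness of the Martingale Problems}\label{sec:uniqueness}

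We test a solution against the eigenfunctions of $\At$. For $\theta\ge0$ we need to know that they span a dense subspace of $\St$. For $\theta<0$ they are not in $\St$, and we need to know that they can be used all the same. Below, $\mathcal{H}^m$ is the Sobolev space of order $m$ on $(0,1)$.

\subsection{Sturm-Liouville Problems}

Since $A_\theta$ is smooth and positive on $[0,1]$, the equation $\At\psi=-\gamma\psi$ with boundary conditions~\eqref{eq:bc} is a regular Sturm-Liouville problem. Therefore $L^2([0,1],A_\theta^{-1}\mathrm{d}u)$ has an orthonormal basis $\{\psi_n\}_{n\ge1}$ of smooth functions which satisfy~\eqref{eq:bc} and $\At\psi_n=-\gamma_n\psi_n$ with $\gamma_n\in\R$; see~\cite[Chapters~10 and~11]{br89}. The norm of this space is equivalent to that of $L^2([0,1])$. Let $\Pi_n$ be the orthogonal projection onto the span of $\psi_1,\ldots,\psi_n$.

\begin{lemma}\label{lemma:density}
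Let $\theta\ge0$. Then each $\psi_n$ belongs to $\St$, and $\Pi_nH\to H$ in $\St$ for every $H\in\St$.
\end{lemma}

\begin{proof}
The first claim follows from $\At^k\psi_n=(-\gamma_n)^k\psi_n$. If $f$ is smooth and satisfies~\eqref{eq:bc}, then $\int_0^1f''\psi_i\de u=\int_0^1f\psi_i''\de u$ for all $i$, so $\Pi_n\At f=\At\Pi_nf$. Hence
\[
\At^k(H-\Pi_nH)=(1-\Pi_n)\At^kH\to0\quad\text{in }L^2,\text{ for every }k\ge0.
\]
Since $f''=\At f/A_\theta$, we have $\|f\|_{\mathcal{H}^{m+2}}\le C_m(\|f\|_{L^2}+\|\At f\|_{\mathcal{H}^m})$ for smooth $f$. By induction, the convergence above holds in every $\mathcal{H}^{2m}$, and thus in $C^\infty([0,1])$.
\end{proof}

\subsection{The Case of Negative $\theta$}

Let $\theta<0$ and let $\Y$ solve the martingale problem. Since the field extends to $L^2([0,1])$, formula~\eqref{eq:M} defines $\M_t(f)$ for every $f\in\mathcal{H}^2$, and $f\mapsto\M_t(f)$ is a bounded linear map from $\mathcal{H}^2$ to $L^2(\mathbb{P})$.

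\begin{lemma}\label{lemma:extension}
If $f\in\mathcal{H}^2$ and $f(0)=f(1)=0$, then $\E[\M_t(f)^2]=t\Et(f)$.
\end{lemma}

\begin{proof}
The identity holds on $C_c^\infty((0,1))\subset\St$. It extends to the closure of this space in $\mathcal{H}^2$, which is the set $\mathcal{H}^2_0$ of functions vanishing at $0$ and $1$ together with their first derivative. For $0<\eps<1$, let
\[
\phi^0_\eps(u):=\frac{(\eps-u)_+^2}{2\eps}-\frac\eps2(1-3u^2+2u^3),\qquad\phi^1_\eps(u):=\phi^0_\eps(1-u).
\]
The function $\phi^0_\eps\in\mathcal{H}^2$ vanishes at both endpoints, and its derivative equals $-1$ at $0$ and $0$ at $1$. Consequently,
\[
f_\eps:=f+f'(0)\phi^0_\eps-f'(1)\phi^1_\eps\in\mathcal{H}^2_0.
\]
As $\eps\to0$, we have $\phi^j_\eps\to0$ in $\mathcal{H}^1$ and $\At\phi^j_\eps-A_\theta\iota^j_\eps\to0$ in $L^2$. Conditions iii) and iv) then show that $\M_t(\phi^j_\eps)\to0$ in $L^2(\mathbb{P})$. We conclude by letting $\eps\to0$ in $\E[\M_t(f_\eps)^2]=t\Et(f_\eps)$.
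\end{proof}

\subsection{Proof of Proposition~\ref{prop:uniqueness}}

Let $\Y$ be a solution, and write $\Et(\cdot,\cdot)$ for the bilinear form associated with $\Et$. By condition i) and polarisation, the continuous martingales $\M(H)$, $H\in\St$, have covariations $\langle\M(H),\M(G)\rangle_t=t\Et(H,G)$. By L\'evy's theorem, any finite number of them form a Brownian motion independent of $\Y_0$. Together with condition ii), this shows that the variables $\Y_0(H)$ and $\M_t(H)$ form a centred Gaussian family with
\begin{equation}\label{eq:covariances}
\begin{gathered}
\E[\Y_0(H)\Y_0(G)]=\int_0^1\chi_\theta HG\de u,\qquad\E[\Y_0(H)\M_t(G)]=0,\\
\E[\M_s(H)\M_t(G)]=(s\wedge t)\,\Et(H,G).
\end{gathered}
\end{equation}

The same is true when $H$ and $G$ range over the eigenfunctions. For $\theta\ge0$, these belong to $\St$. For $\theta<0$, the function $\psi_n$ vanishes at $0$ and $1$, so it is the limit in $\mathcal{H}^1$ of functions $H_m\in C^\infty_c((0,1))$. Then $\Y_0(H_m)\to\Y_0(\psi_n)$ in $L^2(\mathbb{P})$ by condition iii), and $\M_t(H_m)\to\M_t(\psi_n)$ in $L^2(\mathbb{P})$ by Lemma~\ref{lemma:extension} applied to $\psi_n-H_m$.

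For $H=\psi_n$, equation~\eqref{eq:M} reads $\Y_t(\psi_n)=\Y_0(\psi_n)-\gamma_n\int_0^t\Y_s(\psi_n)\de s+\M_t(\psi_n)$. Solving it path by path gives
\begin{equation}\label{eq:ou}
\Y_t(\psi_n)=e^{-\gamma_nt}\Y_0(\psi_n)+\M_t(\psi_n)-\gamma_n\int_0^te^{-\gamma_n(t-s)}\M_s(\psi_n)\de s.
\end{equation}
The integral is an $L^2(\mathbb{P})$ limit of Riemann sums, so~\eqref{eq:covariances} determines the joint law of all the variables $\Y_t(\psi_n)$. Finally, for $H\in\St$ we have $\Y_t(\Pi_nH)\to\Y_t(H)$ in probability, by Lemma~\ref{lemma:density} if $\theta\ge0$ and by condition iii) if $\theta<0$. This determines the finite-dimensional distributions of $\Y$, and hence its law.

The objects $\chi_\theta$, $\Et$, $\psi_n$ and $\gamma_n$ in~\eqref{eq:covariances} and~\eqref{eq:ou} are the same for all $\theta<1$, which proves the second assertion. \qed

\end{document}
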